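# The BFK gluing polynomial in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Burghelea–Friedlander–Kappeler gluing formula for determinants of Laplacians contains a locally determined polynomial. Kirsten and Lee computed it for two-dimensional cutting hypersurfaces. We give a closed, non-recursive formula for this polynomial in every dimension, with no assumption on the collar. We reduce its three highest coefficients to curvature invariants, which evaluates it completely for four-dimensional hypersurfaces. In every even hypersurface dimension we also compute the second variation of its constant term at a flat cut. The same formulas give the heat coefficients of the two-sided Dirichlet-to-Neumann operator, up to and including the constant term.

## 1. Introduction and results

Let $M$ be a compact Riemannian manifold of dimension $n+1$. Let $\Delta=\nabla^*\nabla-E\ge0$ be a self-adjoint Laplace-type operator on a Hermitian bundle $\mathcal E$, with Dirichlet conditions on $\partial M$ if $\partial M\neq\emptyset$. Let $N$ be a closed interior hypersurface with unit normal $\nu$, and let $\Delta_{\rm cut}$ be $\Delta$ with additional Dirichlet conditions on both sides of $N$.

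Extend a section on $N$ to a solution of $(\Delta+\lambda)\psi=0$ on $M\setminus N$. The Dirichlet-to-Neumann operator $R(\lambda)$ sends the section to the sum of the two outward normal derivatives of $\psi$. Burghelea, Friedlander and Kappeler [BFK] (see also [Ca]) proved that, for $\lambda>0$,

$$\log\det(\Delta+\lambda)-\log\det(\Delta_{\rm cut}+\lambda)=P(\lambda)+\log\det R(\lambda),$$

where $P$ is a polynomial determined near $N$. The number $P(0)$ is the local constant in the gluing formula for $\det\Delta$.

### Previous results

- $P=0$ when $n$ is odd [KL1].
- $P$ is known for product collars (Lee [Le], Park–Wojciechowski [PW]) and for warped product collars (Kirsten–Lee [KL1]).
- For a general collar with $n=2$, Kirsten and Lee [KL2] computed $P$ and the first three heat coefficients of $R(\lambda)$.
- Their later work treats Robin conditions [KL3], and the one-sided problem on forms, with explicit constants when $\dim M=2,3$ [KL4].

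For a general collar with $n\ge4$ even, I know of no earlier evaluation of $P$. It was described only through recursively defined symbols and contour integrals, as in (2.2) below.

### A formula in every dimension

Throughout,
$$\sigma=s/2,\qquad (a)_k=a(a+1)\cdots(a+k-1),\qquad \mathfrak h_k=\sum_{i=1}^k\frac1i .$$

Write the metric near $N$ as $du^2+h_u$, with $\nu=\partial_u$. Trivialize $\mathcal E$ in the $u$-direction by parallel transport. Put
$$J=d{\rm vol}_{h_u}/d{\rm vol}_{h_0},\qquad D=J^{1/2}\Delta J^{-1/2}.$$
Define differential operators $g_k$ on $N$ by

$$g_k\psi=(-1)^k(\tfrac12)_k\sum_{l=0}^k\binom{k+\frac12}{k-l}\frac{D^{k+l}(u^{2l}\psi)\big|_{u=0}}{4^l\,l!\,(k+l)!}.\tag{1.1}$$

Thus $g_0=1$. Form the operator-valued formal power series
$$\mathcal G=\sum_{k\ge0}g_kz^k,\qquad \mathcal L=\log\mathcal G,\qquad \mathcal G^s=e^{s\mathcal L},$$
and write $[z^k]$ for the coefficient of $z^k$.

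For a differential operator $X$ on $N$, set
$$\langle X\rangle_l=\int_N\sum_i\big\langle X(d_x^{2l}e_i)(x),\,e_i(x)\big\rangle\,d{\rm vol}(x).$$
Here $d_x$ is the distance from $x$ in $N$, and $(e_i)$ is an orthonormal frame of $\mathcal E|_N$ that is radially parallel from $x$. Finally, put
$$c_{p,k}=\binom{3p+\frac n2}{4p-k}\frac{(-1/4)^{k-p}}{(k-p)!}.$$

**Theorem 1.** *For $\operatorname{Re}s>n$, as $\lambda\to\infty$,*

$$\operatorname{Tr}\big(R(\lambda)/2\big)^{-s}\sim(4\pi)^{-n/2}\sum_{p\ge0}\frac{\Gamma(\sigma+p-\frac n2)}{\Gamma(\sigma)}A_p(s)\,\lambda^{\frac n2-p-\sigma},\tag{1.2}$$

*where $A_p$ is the rational function*

$$A_p(s)=\sum_{k=p}^{4p}\frac{c_{p,k}}{(\sigma)_k}\big\langle[z^k]\mathcal G^s\big\rangle_{k-p}.\tag{1.3}$$

*It is regular at $s=0$. Put $B_p=A_p'(0)-A_p(0)\log2$.*

*(a) If $n$ is even, then*
$$P(\lambda)=(4\pi)^{-n/2}\sum_{i=0}^{n/2}\frac{(-\lambda)^i}{i!}B_{\frac n2-i}.$$
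*Here $B_0=-\operatorname{rk}(\mathcal E)\operatorname{vol}(N)\log2$, and for $p\ge1$*

$$B_p=\sum_{k=p}^{4p}\frac{c_{p,k}}{(k-1)!}\Big\langle[z^k]\big(\mathcal L^2-(2\log2+\mathfrak h_{k-1})\mathcal L\big)\Big\rangle_{k-p}.\tag{1.4}$$

*(b) For any $n$, write $\operatorname{Tr}e^{-tR(\lambda)}=\sum_{j=0}^nv_j(\lambda)t^{j-n}+o(1)$ as $t\to0^+$. Then $v_j=0$ for odd $j$, and for $2p\le n$*
$$v_{2p}(\lambda)=\frac{\Gamma(\frac{n+1}2-p)}{\sqrt\pi\,(4\pi)^{n/2}}\sum_{i=0}^p\frac{(-\lambda)^i}{i!}A_{p-i}(n-2p).$$

Formulas (1.1) and (1.3) are modelled on Polterovich's closed formula for heat invariants [Po] and Weingart's version of it [We]. The $g_k$ are the Gelfand–Dickey polynomials [GD] for an operator-valued potential.

### Curvature formulas

We use the following notation.

- $L=\nabla\nu$ is the shape operator, $\theta=\operatorname{tr}L$, and $\ell_k=\operatorname{tr}L^k$.
- $Q=R^M(\cdot,\nu)\nu$, with the sign for which $Q={\rm Id}$ on a unit sphere, and $\rho=\operatorname{tr}Q={\rm Ric}^M(\nu,\nu)$.
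- ${\rm Rm}$, ${\rm Ric}$, $\tau$ are the intrinsic curvatures of $N$.
- Indices $a,b,c$ refer to an orthonormal frame of $N$, and repeated indices are summed. The operators $\nabla_a$, $d$, $\operatorname{div}$ are those of $N$.
- $\Omega$ is the curvature of $\mathcal E$, and $F_a=\Omega_{\nu a}$.
- A prime on a geometric quantity denotes $\nabla_\nu$.

Put
$$V=\tfrac14\theta^2-\tfrac12(\ell_2+\rho)-E,\qquad \Phi=\tfrac16\tau-V.$$
The Riccati equation $L'=-L^2-Q$ gives

$$\begin{aligned}
V'&=-\tfrac12\theta(\ell_2+\rho)+\ell_3+\operatorname{tr}(LQ)-\tfrac12\rho'-E',\\
V''&=\tfrac12(\ell_2+\rho)^2+\theta\big(\ell_3+\operatorname{tr}(LQ)-\tfrac12\rho'\big)-3\ell_4-4\operatorname{tr}(L^2Q)\\
&\qquad-\operatorname{tr}(Q^2)+\operatorname{tr}(LQ')-\tfrac12\rho''-E''.
\end{aligned}$$

Define nine endomorphisms of $\mathcal E|_N$, where scalars act as multiples of the identity:

$$\begin{aligned}
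Y_0&=\tfrac12\Phi^2+\tfrac1{180}\big(|{\rm Rm}|^2-|{\rm Ric}|^2\big)+\tfrac1{12}\Omega_{ab}\Omega_{ab},\\
Y_1&=(3\ell_2+\rho)\Phi+V''-2F_aF_a-\langle{\rm Ric},L^2+\tfrac13Q\rangle+\tfrac12|d\theta|^2,\\
Y_2&=(\theta^2+2\ell_2)\Phi-2\theta V'-2F_aF_a-\tfrac23\theta\langle{\rm Ric},L\rangle\\
&\qquad+|d\theta|^2+\tfrac43\nabla_aL_{bc}\nabla_bL_{ac}+\tfrac23|\operatorname{div}L|^2,\\
Y_3&=2\nabla_aL_{bc}\nabla_aL_{bc}+4\nabla_aL_{bc}\nabla_bL_{ac}+|2\operatorname{div}L+d\theta|^2,\\
Y_4&=60\ell_4+60\operatorname{tr}(L^2Q)+8\operatorname{tr}(Q^2)-10\operatorname{tr}(LQ')+\rho'',\\
Y_5&=\theta\big(12\ell_3+8\operatorname{tr}(LQ)-\rho'\big)+24\ell_4+16\operatorname{tr}(L^2Q)-2\operatorname{tr}(LQ'),\\
Y_6&=(3\ell_2+\rho)^2+18\ell_4+12\operatorname{tr}(L^2Q)+2\operatorname{tr}(Q^2),\\
Y_7&=(\theta^2+2\ell_2)(3\ell_2+\rho)+4\theta\big(3\ell_3+\operatorname{tr}(LQ)\big)+24\ell_4+8\operatorname{tr}(L^2Q),\\
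Y_8&=\theta^4+12\theta^2\ell_2+12\ell_2^2+32\theta\ell_3+48\ell_4.
\end{aligned}$$

Write $\Pi_k=(s+2)(s+4)\cdots(s+2k)$.

**Theorem 2.** *In every dimension, $A_0=\operatorname{rk}(\mathcal E)\operatorname{vol}(N)$ and*

$$A_1(s)=\int_N\operatorname{tr}_{\mathcal E}\Big(\Phi-\frac{3\ell_2+\rho}{2\Pi_1}+\frac{5(\theta^2+2\ell_2)}{4\Pi_2}\Big),\qquad A_2(s)=\sum_{i=0}^8a_i(s)\int_N\operatorname{tr}_{\mathcal E}Y_i,$$

*with the following coefficients.*

| $i$ | $a_i(s)$ | $a_i(0)$ | $a_i'(0)$ |
|---|---|---|---|
| 0 | $1$ | $1$ | $0$ |
| 1 | $-1/(2\Pi_1)$ | $-1/4$ | $1/8$ |
| 2 | $5/(4\Pi_2)$ | $5/32$ | $-15/128$ |
| 3 | $-7(s+5)/(4\Pi_4)$ | $-35/1536$ | $707/36864$ |
| 4 | $-1/(4\Pi_2)$ | $-1/32$ | $3/128$ |
| 5 | $7/(2\Pi_3)$ | $7/96$ | $-77/1152$ |
| 6 | $(s+20)/(8\Pi_3)$ | $5/96$ | $-13/288$ |
| 7 | $-(5s+226)/(8\Pi_4)$ | $-113/1536$ | $2765/36864$ |
| 8 | $5(5s+226)/(32\Pi_5)$ | $113/12288$ | $-15181/1474560$ |

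*In particular, if $\dim M=5$, then*
$$P(\lambda)=\frac1{16\pi^2}\Big(B_2-B_1\lambda-\frac{\log2}2\operatorname{rk}(\mathcal E)\operatorname{vol}(N)\,\lambda^2\Big),$$
*where*

$$\begin{aligned}
B_1&=\int_N\operatorname{tr}_{\mathcal E}\Big[\frac\rho8-\frac{15\theta^2}{128}+\frac{9\ell_2}{64}-\Big(E+\frac\tau6+\frac\rho4-\frac{3\theta^2}{32}+\frac{\ell_2}{16}\Big)\log2\Big],\\
B_2&=\sum_{i=0}^8\big(a_i'(0)-a_i(0)\log2\big)\int_N\operatorname{tr}_{\mathcal E}Y_i.
\end{aligned}$$

The formulas of [KL2] for $P$ and $v_0,v_1,v_2$ are the case $n=2$, which uses only $A_0$ and $A_1$.

For $p\ge3$ we do not reduce (1.3) to curvature invariants. We do evaluate its second variation at a flat cut.

**Theorem 3.** *Let $\Delta$ be the scalar Laplacian on a flat product $\mathbb T^n\times S^1$, and let $\Delta_0$ be the Laplacian on $\mathbb T^n$. Let $N$ be the graph of $\varepsilon f$, where $f\in C^\infty(\mathbb T^n,\mathbb R)$. For every $p\ge1$,*

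$$A_p(s)=(-1)^{p+1}\frac{(\frac12)_p\,(\sigma-\frac12)_{p+1}}{(p+1)!\,(\sigma+1)_{2p}}\;\varepsilon^2\int_{\mathbb T^n}f\Delta_0^{p+1}f+O(\varepsilon^4).$$

*Consequently, if $n=2p$,*

$$P(0)=\frac{(-1)^{p+1}\big((\frac12)_p\big)^2}{2(4\pi)^p(p+1)!\,(2p)!}\Big(1+\log2-\frac{\mathfrak h_{2p}-\mathfrak h_p}2\Big)\varepsilon^2\int_{\mathbb T^n}f\Delta_0^{p+1}f+O(\varepsilon^4).$$

The numerical coefficient is never zero, since $\mathfrak h_{2p}-\mathfrak h_p<1$. Take a nonconstant $f$ depending on one coordinate. This shows that in every even dimension $n\ge2$ the gluing constant can be nonzero even though $M$ and $N$ are both flat.

## 2. Preliminaries

We use the calculus of classical pseudodifferential operators with parameter $\sqrt\lambda$ [Sh], and orders include the parameter. An operator on $N$ of order $-a<-n$ has trace $O(\lambda^{(n-a)/2})$.

**Complex powers.** Let $b_j(s;x,\xi,\lambda)$, homogeneous of degree $-s-j$ in $(\xi,\sqrt\lambda)$, be the symbol components of $(R(\lambda)/2)^{-s}$ given by Seeley's construction [Se]. For $\operatorname{Re}s>n$, the pointwise trace of the kernel on the diagonal has the expansion $\sum_jI_j(s,x)\lambda^{(n-j-s)/2}dx$, where

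$$I_j(s,x)=(2\pi)^{-n}\int_{\mathbb R^n}\operatorname{tr}b_j(s;x,\xi,1)\,d\xi.\tag{2.1}$$

In particular, the density $I_j\,dx$ does not depend on coordinates or frames.

We use two known facts. The first is the description of the constant in [BFK, Appendix], also stated in [KL2, §§1–2]. With $I_n$ continued meromorphically,

$$P(0)=\frac d{ds}\Big|_{s=0}\,2^{-s}\int_NI_n(s,x)\,dx.\tag{2.2}$$

The second is the standard expression for heat coefficients as residues of $\Gamma(s)\operatorname{Tr}R^{-s}$ (see [Se, Sh]). If $\Delta>0$ and $0\le j\le n$, then

$$v_j(0)=\lim_{s\to n-j}\frac{2^{-s}\Gamma(s)}{(2\pi)^n}\int_N\int_{|\xi|=1}\operatorname{tr}b_j(s;x,\xi,0).\tag{2.3}$$

**Normal form.** Let $\Delta_u$ be the connection Laplacian of the slice $\{u={\rm const}\}$. Then
$$\Delta=-\partial_u^2-\theta\partial_u+\Delta_u-E,\qquad \theta=(\log J)',\qquad \theta'=-\ell_2-\rho.$$
Hence

$$D=-\partial_u^2+H(u),\qquad H(u)=J^{1/2}\Delta_uJ^{-1/2}+V.\tag{2.4}$$

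Each $H(u)$ is self-adjoint on the fixed space $L^2(N,d{\rm vol}_{h_0};\mathcal E)$.

**The inverse of $R$.** Let $\gamma$ denote restriction to $N$. The section $(\Delta+\lambda)^{-1}\gamma^*\psi$ is continuous and solves the homogeneous equation off $N$, and its two outward normal derivatives sum to $\psi$. So, as in [Ca],
$$S:=(R(\lambda)/2)^{-1}=2\gamma(\Delta+\lambda)^{-1}\gamma^*.$$
Since $J=1$ on $N$, we may replace $\Delta$ by $D$ here. If $\mathbf r(x,u,\xi,\eta,\lambda)$ is the full resolvent symbol of $D$, with $\eta$ dual to $u$, then the full symbol of $S$ is

$$\frac1\pi\int_{\mathbb R}\mathbf r(x,0,\xi,\eta,\lambda)\,d\eta.\tag{2.5}$$

Integration in $\eta$ takes symbols of order $-a\le-2$ to symbols of order $1-a$. Thus (2.5) can be applied term by term to asymptotic expansions.

## 3. Proof of Theorem 1

We recover the integral (2.1) from finitely many Taylor coefficients of $b_j$ at $\xi=0$. These Taylor coefficients are symbols of differential operators, for which taking complex powers is purely algebraic.

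### 3.1. An integration lemma

The binomial inversion used here is the one behind the formulas of [Po, We].

**Lemma 4.** *For $p\le k\le K$, let $q_k$ be a vector-valued homogeneous polynomial of degree $2k-2p$ on $\mathbb R^d$. Write*
$$b(\xi,\lambda)=\sum_{k=p}^Kq_k(\xi)(|\xi|^2+\lambda)^{-\sigma-k}=\sum_{k\ge p}\beta_k(\xi)\lambda^{-\sigma-k},$$
*the last series being the expansion for $\lambda>|\xi|^2$. For $\operatorname{Re}\sigma>d/2$,*
$$(2\pi)^{-d}\int b(\xi,1)\,d\xi=(4\pi)^{-d/2}\frac{\Gamma(\sigma+p-\frac d2)}{\Gamma(\sigma)}\,\alpha,$$
*where*

$$\alpha=\sum_{k=p}^K\frac{\pi^{-d/2}}{(\sigma)_k}\int q_k\,e^{-|\xi|^2}d\xi.\tag{3.1}$$

*Equivalently,*

$$\alpha=\sum_{k=p}^K\binom{K-p+\frac d2}{K-k}\frac{(-1/4)^{k-p}}{(k-p)!\,(\sigma)_k}\;\beta_k(-i\partial_y)|y|^{2k-2p}.\tag{3.2}$$

*Proof.* Insert
$$(|\xi|^2+1)^{-\sigma-k}=\frac1{\Gamma(\sigma+k)}\int_0^\infty t^{\sigma+k-1}e^{-t(|\xi|^2+1)}dt$$
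and rescale $\xi$. This gives (3.1).

The binomial series gives
$$\sum_k\frac{q_kt^k}{(\sigma)_k}=e^{t|\xi|^2}\sum_k\frac{\beta_kt^k}{(\sigma)_k}.$$
Therefore
$$\alpha=\sum_{k=p}^K\sum_{l=0}^{K-k}\frac{\pi^{-d/2}}{(\sigma)_k\,l!}\int\beta_k|\xi|^{2l}e^{-|\xi|^2}d\xi.$$
By homogeneity, the factor $|\xi|^{2l}$ multiplies the integral by $(k-p+\frac d2)_l$. The identity $\sum_{l=0}^m(a)_l/l!=\binom{a+m}m$ then produces the binomial coefficient in (3.2). Finally,
$$\pi^{-d/2}\int\beta_ke^{-|\xi|^2}d\xi=\beta_k(-i\partial_y)e^{-|y|^2/4}\big|_{y=0},$$
and only the Taylor term of degree $2k-2p$ contributes. ∎

### 3.2. The symbol of $S^s$

Call a formal symbol $\sum_jb_j$ *admissible of order $-s$* if

$$b_j=\sum_{j/2\le k\le2j}q_{jk}(x,\xi)\,(|\xi|^2+\lambda)^{-\sigma-k},\tag{3.3}$$

where $q_{jk}$ is a matrix-valued homogeneous polynomial in $\xi$ of degree $2k-j$.

A derivative raises the exponent $k$ by at most one. So in the composition formula $\sum_\alpha\frac1{\alpha!}\partial_\xi^\alpha b\cdot(-i\partial_x)^\alpha\tilde b$, the term indexed by $\alpha$ raises $j$ by $|\alpha|$ and $k$ by at most $2|\alpha|$. Hence admissible symbols are closed under composition.

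Taylor expansion at $\xi=0$ turns an admissible symbol into a formal series $\sum_k\beta_k(x,\xi)\lambda^{-\sigma-k}$. Each $\beta_k$ is a polynomial in $\xi$, and its homogeneous part of degree $2k-j$ comes from $b_j$. We identify $\beta_k$ with the differential operator having this full symbol, and call the series the *expansion* of the symbol. Expansion is multiplicative, because both products are given by the same composition formula.

**Lemma 5.** *The symbol of $S^s$ is admissible. The $q_{jk}$ can be chosen to be polynomials in $s$ that vanish at $s=0$ when $j>0$. The expansion of the symbol is $\lambda^{-\sigma}\mathcal G(1/\lambda)^s$.*

*Proof. Step 1: the symbol of $S$ is admissible.* In the usual recursion for $\mathbf r$, the $j$-th component is obtained from the $i$-th components, $i<j$, as follows. One takes at most $j-i$ derivatives, multiplies by polynomials, and divides once by $\eta^2+|\xi|^2+\lambda$. Since $2i+(j-i)+1\le2j$, induction shows that $\mathbf r$ is admissible of order $-2$ in the variables $(\xi,\eta)$.

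In (2.5), odd powers of $\eta$ integrate to zero, and $\eta^{2l}(\eta^2+w)^{-1-k}$ integrates to a constant times $w^{-1/2-(k-l)}$. So the symbol of $S$ is admissible of order $-1$.

*Step 2: its expansion.* Expand $\mathbf r$ at $\xi=0$ and collect the terms of degree $-2-j$ in $(\eta,\sqrt\lambda)$. They form the symbol of a differential operator $\varrho_j(u,\eta,\lambda)$ on $N$. The resolvent equation becomes

$$\big(\eta^2+\lambda-2i\eta\partial_u-\partial_u^2+H(u)\big)\sum_j\varrho_j=1.\tag{3.4}$$

Thus $\varrho_0=(\eta^2+\lambda)^{-1}$ and, with $\varrho_{-1}=0$,
$$\varrho_j=\varrho_0\big(2i\eta\,\partial_u\varrho_{j-1}+(\partial_u^2-H(u))\varrho_{j-2}\big).$$
By induction,
$$\varrho_j=\sum_{j/2\le m\le j}X_{jm}(u)\,\eta^{2m-j}(\eta^2+\lambda)^{-1-m},$$
with differential operators $X_{jm}(u)$ on $N$. In particular, $\int\varrho_j\,d\eta=0$ for odd $j$.

The expansion of $\sum_j\varrho_j$ in powers of $1/\lambda$ is
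$$\sum_m\lambda^{-1-m}e^{-iu\eta}(-D)^me^{iu\eta},$$
since this is the only such series solving (3.4). Apply Lemma 4 to $\varrho_{2k}$ with $d=1$, $\sigma=1$, $p=k$ and $K=2k$. We obtain

$$\frac1\pi\int\varrho_{2k}(0,\eta,1)\psi\,d\eta=(\tfrac12)_k\sum_{l=0}^k\binom{k+\frac12}{k-l}\frac{(-1/4)^l}{l!\,(k+l)!}(-D)^{k+l}(u^{2l}\psi)\big|_{u=0}=g_k\psi.$$

Taking Taylor coefficients in $\xi$ commutes with the integral (2.5). So the expansion of $S$ is $\lambda^{-1/2}\mathcal G(1/\lambda)$.

*Step 3: general $s$.* By composition, the symbol of $S^s$ is admissible, with the stated expansion, for $s=0,1,2,\dots$.

Put $w=|\xi|^2+\lambda$. The principal symbol $\sqrt w$ of $R/2$ is scalar. Hence each component of the symbol of $(\mu-R/2)^{-1}$ is a finite sum of terms $c(x,\xi,\lambda)(\mu-\sqrt w)^{-l}$. By Cauchy's formula, $w^\sigma b_j(s)$ is a polynomial in $s$, of degree bounded in terms of $j$.

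Lagrange interpolation at finitely many of the points $s=0,1,2,\dots$ now gives (3.3) for all $s$. For $j>0$ we take $q_{jk}=0$ at the node $s=0$. Finally, each coefficient of the expansion is a polynomial in $s$ that agrees with $[z^k]\mathcal G^s$ at all nonnegative integers, and hence everywhere. ∎

### 3.3. Conclusion of the proof

For odd $j$, the symbol $b_j$ is odd in $\xi$, so $I_j=0$.

For $j=2p$, compute $I_j$ at $x$ in normal coordinates and a radially parallel frame centred at $x$. Apply Lemma 4 with $d=n$ and $K=4p$. By Lemma 5, the polynomial $\beta_k$ in (3.2) is the part of degree $2k-2p$ of the symbol of $[z^k]\mathcal G^s$. This is exactly the part that contributes when that operator is applied to $|y|^{2k-2p}e_i$ and evaluated at $y=0$. This proves (1.2) and (1.3).

For $k\ge1$,
$$(\sigma)_k=\tfrac s2(k-1)!\big(1+\tfrac s2\mathfrak h_{k-1}+O(s^2)\big).$$
Therefore
$$\frac{2^{-s}[z^k]\mathcal G^s}{(\sigma)_k}=\frac{1}{(k-1)!}[z^k]\Big(2\mathcal L+s\big(\mathcal L^2-(2\log2+\mathfrak h_{k-1})\mathcal L\big)\Big)+O(s^2).$$
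This proves regularity at $0$ and formula (1.4). The value of $B_0$ is immediate from (1.3).

For even $n$, (2.2) gives $P(0)=(4\pi)^{-n/2}B_{n/2}$. Replacing $\Delta$ by $\Delta+a$, with $a>0$, replaces $P(0)$ by $P(a)$. Re-expanding (1.2) at $\lambda+a$ shows that it replaces $A_p$ by

$$\sum_{i=0}^p\frac{(-a)^i}{i!}A_{p-i}.\tag{3.5}$$

This proves (a).

For (b), first suppose $\Delta>0$. Odd $j$ give zero in (2.3). For $j=2p$, polar coordinates in (3.1) give
$$A_p(s)=\pi^{-n/2}\sum_k\frac{\Gamma(k-p+\frac n2)}{2(\sigma)_k}\int_N\int_{|\xi|=1}\operatorname{tr}q_{2p,k}(s).$$
As $s\to n-2p$, we have $\Gamma(k-p+\frac n2)/\Gamma(\sigma+k)\to1$. When $2p=n$, the pole of $\Gamma(\sigma)$ is cancelled in each term by the zero of $q_{2p,k}$. Comparison with (2.3) therefore gives
$$v_{2p}(0)=(4\pi)^{-n/2}\lim_{s\to n-2p}\frac{2^{1-s}\Gamma(s)}{\Gamma(s/2)}A_p(s).$$
By the duplication formula, the fraction equals $\Gamma(\frac{s+1}2)/\sqrt\pi$.

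Applying this to $\Delta+\lambda$ and using (3.5) proves (b) for $\lambda>0$. It extends to $\lambda=0$ because $v_j(\lambda)$, $j\le n$, is determined by finitely many $\xi$-homogeneous symbol components of $R(\lambda)$, and these are polynomial in $\lambda$. ∎

## 4. Proof of Theorem 2

The asserted identities are between rational functions of $s$. It suffices to prove them for large integers $s$.

Put $H=H(0)$, $H_j=\partial_u^jH(0)$ and $T=H+\lambda$, with $\lambda$ large. For a differential operator $X$ on $N$, define numbers $[X]_i$ by
$$\operatorname{Tr}(Xe^{-tH})\sim(4\pi t)^{-n/2}\sum_{i\in\mathbb Z}[X]_i\,t^i.$$
For large $a$, the Laplace transform gives

$$\operatorname{Tr}(XT^{-a})\sim(4\pi)^{-n/2}\sum_i\frac{\Gamma(a+i-\frac n2)}{\Gamma(a)}[X]_i\,\lambda^{\frac n2-i-a}.\tag{4.1}$$

Thus, for $k\ge1$, a term $s\operatorname{Tr}(XT^{-\sigma-k})$ in $\operatorname{Tr}S^s$ contributes to $A_p$ the amount

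$$\frac{s}{(\sigma)_k}[X]_{p-k}=\frac{2^k}{\Pi_{k-1}}[X]_{p-k}.\tag{4.2}$$

The classical heat coefficients [Gi] are
$$[1]_0=\operatorname{rk}(\mathcal E)\operatorname{vol}(N),\qquad [1]_1=\int_N\operatorname{tr}_{\mathcal E}\Phi,\qquad [1]_2=\int_N\operatorname{tr}_{\mathcal E}Y_0.$$

### 4.1. Expansion in normal derivatives

Define operators on $N$ by $r_{-1}=0$ and
$$r_0=r=(\eta^2+\lambda+H(u))^{-1},\qquad r_j=r\,\big(2i\eta\,\partial_ur_{j-1}+\partial_u^2r_{j-2}\big).$$
The operator $r_j$ has order $-2-j$ with parameters $(\eta,\sqrt\lambda)$, and it has parity $(-1)^j$ in $\eta$. The sum $\sum r_j$ solves (3.4) asymptotically, so its symbol is $\mathbf r$. By (2.5),
$$S=T^{-1/2}+S_2+S_4+(\text{order }-7),\qquad S_j=\frac1\pi\int r_j\big|_{u=0}\,d\eta.$$

The principal symbols obey the same recursion with $H(u)+\lambda$ replaced by the scalar $w(u)=|\xi|_{h_u}^2+\lambda$. They therefore give the classical expansion $y=w^{-1/2}(1+e_2+e_4+\cdots)$ of twice the diagonal Green function of $-\partial_u^2+w$. This expansion is determined by $4wy^2=4+2yy''-y'^2$ [GD], and

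$$\begin{aligned}
e_2&=-\frac{w''}{8w^2}+\frac{5w'^2}{32w^3},\\
e_4&=-\frac{w''''}{32w^3}+\frac{28w'w'''+21w''^2}{128w^4}-\frac{231w'^2w''}{256w^5}+\frac{1155w'^4}{2048w^6}.
\end{aligned}$$

Write $\equiv$ for equality modulo $O(\lambda^{(n-s-5)/2})$. Such errors do not affect $A_0,A_1,A_2$. Multiplying out $S^s$ and using cyclicity of the trace gives

$$\operatorname{Tr}S^s\equiv\operatorname{Tr}T^{-\sigma}+s\operatorname{Tr}(S_2T^{\frac12-\sigma})+\operatorname{Tr}U.\tag{4.3}$$

Here $U$ has order $-s-4$ and principal symbol $w^{-\sigma}\big(se_4+\binom s2e_2^2\big)$, which equals

$$sw^{-\sigma}\Big(-\frac{w''''}{32w^3}+\frac{7w'w'''}{32w^4}+\frac{(s+20)w''^2}{128w^4}-\frac{(5s+226)w'^2w''}{256w^5}+\frac{5(5s+226)w'^4}{2048w^6}\Big).\tag{4.4}$$

### 4.2. The contribution of $U$

For $j\ge1$, write $\partial_u^jw=2\langle W_j\xi,\xi\rangle$. On contravariant two-tensors, $\partial_u$ acts by $W\mapsto W'-LW-WL$. Starting from $\frac12{\rm Id}$ and using the Riccati equation, we find

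$$W_1=-L,\qquad W_2=3L^2+Q,\qquad W_3=-12L^3-4(LQ+QL)+Q',\qquad \operatorname{tr}W_4=Y_4.$$

Let $Z$ be a standard Gaussian vector in $T_xN$, and put $y_j=\langle W_jZ,Z\rangle$. The normalized Gaussian integral in (3.1) is the expectation with $\xi=Z/\sqrt2$. So it replaces $\partial_u^jw$ by $y_j$.

Wick's formula gives $\mathbb Ey_4=Y_4$ and

$$\begin{aligned}
\mathbb E\,y_1y_3&=\operatorname{tr}W_1\operatorname{tr}W_3+2\operatorname{tr}(W_1W_3)=Y_5,\\
\mathbb E\,y_2^2&=(\operatorname{tr}W_2)^2+2\operatorname{tr}(W_2^2)=Y_6,\\
\mathbb E\,y_1^2y_2&=(\theta^2+2\ell_2)\operatorname{tr}W_2+4\theta\operatorname{tr}(LW_2)+8\operatorname{tr}(L^2W_2)=Y_7,\\
\mathbb E\,y_1^4&=Y_8.
\end{aligned}$$

By (3.1), each factor $sw^{-\sigma-k}$ in (4.4) becomes $2^k/\Pi_{k-1}$. Hence $U$ contributes $\sum_{i=4}^8a_i(s)\int_N\operatorname{tr}_{\mathcal E}Y_i$ to $A_2$, and nothing to $A_0$ or $A_1$.

### 4.3. The contribution of $S_2$

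At $u=0$ the recursion gives
$$r_2=4\eta^2\big(r^3H_2r-r^2H_1r^2H_1r-2r^3H_1rH_1r\big)-r^2H_2r+2r^2H_1rH_1r.$$
In a trace against a power of $T$, we may move the leftmost power of $r$ to the right. This replaces $r_2$ by

$$H_2(4\eta^2r^4-r^3)+4\eta^2H_1rH_1r^4+2\partial_\eta\big(\eta H_1rH_1r^3\big).\tag{4.5}$$

The last term integrates to zero.

Put $C=[H,H_1]$, $C_2=[H,C]$ and $C_3=[H,C_2]$. Their orders are at most $3$, $4$ and $5$, and $C^*=-C$. Iterating $rX=Xr-r[H,X]r$ gives

$$rH_1=H_1r-Cr^2+C_2r^3-rC_3r^3.\tag{4.6}$$

For large $a$ we have

$$\begin{aligned}
\operatorname{Tr}(H_1C_2T^{-a})&=\operatorname{Tr}(C^*CT^{-a}),\\
\operatorname{Tr}(H_1CT^{-a})&=\tfrac a2\operatorname{Tr}(C^*CT^{-a-1})+O(\lambda^{(n+3-2a)/2}).
\end{aligned}\tag{4.7}$$

The first identity follows from $\operatorname{Tr}([H,H_1C]T^{-a})=0$. For the second, $\operatorname{Tr}([H,H_1^2]T^{-a})=0$ gives
$$2\operatorname{Tr}(H_1CT^{-a})=\operatorname{Tr}(C[T^{-a},H_1]),$$
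and $[T^{-a},H_1]=-aCT^{-a-1}$ modulo order $-2a$.

We also need the beta integrals
$$\frac1\pi\int(4\eta^2r^4-r^3)\,d\eta=-\tfrac18T^{-5/2},\qquad \frac4\pi\int\frac{\eta^2\,d\eta}{(1+\eta^2)^k}=\frac5{32},\ \frac7{64},\ \frac{21}{256}\quad(k=5,6,7).$$
Insert (4.6) into (4.5), integrate, and apply (4.7). The remainder involving $C_3$ has order $-6$ after integration. Since $\frac{21}{256}-\frac{7(\sigma+4)}{128}=-\frac{7(s+5)}{256}$, we obtain

$$\operatorname{Tr}(S_2T^{\frac12-\sigma})\equiv-\tfrac18\operatorname{Tr}(H_2T^{-\sigma-2})+\tfrac5{32}\operatorname{Tr}(H_1^2T^{-\sigma-3})-\tfrac{7(s+5)}{256}\operatorname{Tr}(C^*CT^{-\sigma-5}).$$

By (4.2), for $p\le2$ the middle term of (4.3) contributes to $A_p$ the amount

$$-\frac{[H_2]_{p-2}}{2\Pi_1}+\frac{5[H_1^2]_{p-3}}{4\Pi_2}-\frac{7(s+5)[C^*C]_{p-5}}{8\Pi_4}.\tag{4.8}$$

For $p=0$ this vanishes. For $p=1$ the last term vanishes, and the other two are leading coefficients. They are given by the Gaussian means $\mathbb Ey_2=3\ell_2+\rho$ and $\mathbb Ey_1^2=\theta^2+2\ell_2$. This proves the formulas for $A_0$ and $A_1$.

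The formula for $A_2$ follows from (4.3), §4.2, (4.8) and the next lemma.

**Lemma 6.**
$$[H_2]_0=\int_N\operatorname{tr}_{\mathcal E}Y_1,\qquad [H_1^2]_{-1}=\int_N\operatorname{tr}_{\mathcal E}Y_2,\qquad [C^*C]_{-3}=2\int_N\operatorname{tr}_{\mathcal E}Y_3.$$

*Proof. The third identity.* The principal symbol of $H_1$ is $-2L_{ab}\xi_a\xi_b$. Taking its Poisson bracket with $|\xi|^2$ shows that the principal symbol of $C^*C$ is $16(\nabla_aL_{bc}\,\xi_a\xi_b\xi_c)^2$. Let $\Sigma_{abc}$ be the symmetrization of $\nabla_aL_{bc}$. The Gaussian mean of this symbol is
$$2\,\mathbb E(\Sigma_{abc}Z_aZ_bZ_c)^2=2\big(6\Sigma_{abc}\Sigma_{abc}+9\Sigma_{aac}\Sigma_{bbc}\big)=2Y_3.$$

*The first identity.* Put $\varphi=\frac12\log J$. Let $\nabla^u$ be the connection of $\mathcal E$ on the slice at $u$, coupled to the Levi-Civita connection of the fixed metric $h_0$. Then
$$H(u)=-\nabla^u_a\,h_u^{ab}\,\nabla^u_b+\nabla_a(h_u^{ab}\varphi_b)+h_u^{ab}\varphi_a\varphi_b+V.$$
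At $u=0$ we have $\varphi=0$, $\varphi'=\theta/2$ and $\partial_u\nabla_a^u=F_a$. Hence
$$H_2=-2W_2^{ab}\nabla_a\nabla_b+\chi^a\nabla_a-2F_aF_a+\tfrac12|d\theta|^2+V''+(\text{multiplication by a divergence})$$
for some endomorphisms $\chi^a$.

In normal coordinates $y$ and a radially parallel frame at $x$, the heat kernel of $H$ has the standard expansion
$$K_t(y,x)\sim(4\pi t)^{-n/2}e^{-|y|^2/4t}\Big(1+\tfrac1{12}{\rm Ric}(y,y)+O(|y|^3)+t\big(\Phi+O(|y|)\big)+\cdots\Big).$$
On the diagonal, after removing the factor $(4\pi t)^{-n/2}$, this gives
$$K_t=1+O(t),\qquad \nabla_aK_t=O(t),\qquad \nabla_{(a}\nabla_{b)}K_t=-\frac{\delta_{ab}}{2t}-\frac{\delta_{ab}}2\Phi+\frac16{\rm Ric}_{ab}+O(t).$$
Therefore
$$[H_2]_0=\int_N\operatorname{tr}_{\mathcal E}\Big(\Phi\operatorname{tr}W_2-\tfrac13\langle{\rm Ric},W_2\rangle-2F_aF_a+\tfrac12|d\theta|^2+V''\Big)=\int_N\operatorname{tr}_{\mathcal E}Y_1.$$

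*The second identity.* For a large integer $a$,
$$\partial_u^2\big|_{0}\operatorname{Tr}(H(u)+\lambda)^{-a}=-a\operatorname{Tr}(H_2T^{-a-1})+a\sum_{j=1}^{a+1}\operatorname{Tr}(H_1T^{-j}H_1T^{j-a-2}).$$
Iterating (4.6) at $\eta=0$ gives, modulo order $-2j-1$,
$$T^{-j}H_1=H_1T^{-j}-jCT^{-j-1}+\tfrac{j(j+1)}2C_2T^{-j-2}.$$
By (4.7), the $j$-th summand above equals
$$\operatorname{Tr}(H_1^2T^{-a-2})-\tfrac12j(a+2-j)\operatorname{Tr}(C^*CT^{-a-4})+O(\lambda^{(n-3-2a)/2}).$$
Now use $\sum_jj(a+2-j)=(a+1)_3/6$, and compare coefficients of $\lambda^{n/2-1-a}$ by (4.1). The expansion may be differentiated in $u$, since the symbols depend smoothly on $u$. The result is

$$[H_1^2]_{-1}=[H_2]_0+\tfrac1{12}[C^*C]_{-3}+\partial_u^2\big|_0\int_N\operatorname{tr}_{\mathcal E}\big(\tfrac16\tau_{h_u}-V\big)\,d{\rm vol}_{h_u}.\tag{4.9}$$

It remains to evaluate the last term. Since $\partial_uh_u=2L$,
$$\partial_u\int\tau\,d{\rm vol}=\int\big(\tau\theta-2\langle{\rm Ric},L\rangle\big)\,d{\rm vol}.$$
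Differentiate again, using the standard variation formulas

$$\begin{aligned}
\partial_u\tau&=-2\langle{\rm Ric},L\rangle+2\nabla_a\nabla_bL_{ab}-2\nabla_a\nabla_a\theta,\\
\partial_u{\rm Ric}_{ab}&=\nabla_c\nabla_aL_{bc}+\nabla_c\nabla_bL_{ac}-\nabla_c\nabla_cL_{ab}-\nabla_a\nabla_b\theta,
\end{aligned}$$

together with $\partial_uL^{ab}=-W_2^{ab}$. Integration by parts gives

$$\begin{aligned}
\partial_u^2\int\tau\,d{\rm vol}=\int\Big(&(\theta^2+\theta')\tau-4\theta\langle{\rm Ric},L\rangle+2\langle{\rm Ric},W_2\rangle-2\nabla_aL_{bc}\nabla_aL_{bc}\\
&+4\nabla_aL_{bc}\nabla_bL_{ac}-4\langle\operatorname{div}L,d\theta\rangle+2|d\theta|^2\Big).
\end{aligned}$$

Also,
$$\partial_u^2\int\operatorname{tr}_{\mathcal E}V\,d{\rm vol}=\int\operatorname{tr}_{\mathcal E}\big(V''+2\theta V'+(\theta^2+\theta')V\big).$$

Substitute these two formulas, and the two identities already proved, into (4.9). The terms $V''$, $\langle{\rm Ric},W_2\rangle$, $\nabla_aL_{bc}\nabla_aL_{bc}$ and $\langle\operatorname{div}L,d\theta\rangle$ cancel. The coefficient of $\Phi$ is $3\ell_2+\rho+\theta^2+\theta'=\theta^2+2\ell_2$. The remaining terms are those of $Y_2$. ∎

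This proves the formula for $A_2$. The statement for $\dim M=5$ follows from Theorem 1(a). ∎

## 5. Proof of Theorem 3

By (1.3), $(\sigma)_{4p}A_p(s)$ is a polynomial in $s$ of degree at most $4p$. Its coefficients are smooth in $\varepsilon$, and they are even in $\varepsilon$ by reflection. So it suffices to compute the coefficient of $\varepsilon^2$ for large integers $s$. By locality we may replace $S^1$ by $\mathbb R$.

Put $\omega=(\Delta_0+\lambda)^{1/2}$, and let $G(x-y,u)$ be the kernel of $\omega^{-1}e^{-|u|\omega}$. This is twice the Green function of $\mathbb T^n\times\mathbb R$. Transferred unitarily to $L^2(\mathbb T^n)$, the operator $S$ has kernel
$$\big(1+\varepsilon^2|df(x)|^2\big)^{1/4}\;G\big(x-y,\varepsilon f(x)-\varepsilon f(y)\big)\;\big(1+\varepsilon^2|df(y)|^2\big)^{1/4}.$$

For $x\ne y$, the function $G$ is smooth and even in $u$, and $\partial_u^2G|_{u=0}$ is the kernel of $\omega$. Hence $S=\omega^{-1}+\varepsilon^2\dot S+O(\varepsilon^4)$, where
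$$\dot S=\tfrac14\big(|df|^2\omega^{-1}+\omega^{-1}|df|^2\big)+\tfrac12[f,[f,\omega]].$$
No term supported on the diagonal is missed, because both sides have order $-1$ and so have integrable kernels.

The coefficient of $\varepsilon^2$ in $\operatorname{Tr}S^s$ is $s\operatorname{Tr}(\dot S\omega^{1-s})$. Normalize Fourier coefficients by $\sum_k|\hat f(k)|^2=\int f^2$, and put $w=|\xi|^2+\lambda$. The $x$-integral of the full symbol of $s\dot S\omega^{1-s}$ is
$$s\sum_k|\hat f(k)|^2\Big(\frac{|k|^2}{2\sqrt w}+\sqrt w-\sqrt{w+2k\cdot\xi+|k|^2}\Big)w^{\frac12-\sigma}.$$

Its component of order $-s-2p$ comes from the Taylor terms of degree $2p+2$ in $k$. For $p\ge1$, the binomial series shows that this component is
$$\sigma\sum_k|\hat f(k)|^2\sum_{a+b=p+1}\frac{(-1)^a(\frac12)_{p+b}}{a!\,(2b)!}\,|k|^{2a}(2k\cdot\xi)^{2b}\,w^{-\sigma-p-b}.$$

Apply (3.1), using
$$\pi^{-n/2}\int(2k\cdot\xi)^{2b}e^{-|\xi|^2}d\xi=\frac{(2b)!}{b!}|k|^{2b}.$$
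The coefficient of $\varepsilon^2$ in $A_p(s)$ is then $\kappa_p(s)\int f\Delta_0^{p+1}f$, where
$$\kappa_p(s)=\frac{(-1)^{p+1}\sigma(\frac12)_p}{(p+1)!\,(\sigma)_p}\sum_{b=0}^{p+1}(-1)^b\binom{p+1}b\frac{(p+\frac12)_b}{(p+\sigma)_b}.$$
By the Chu–Vandermonde identity, the sum equals $(\sigma-\frac12)_{p+1}/(\sigma+p)_{p+1}$. This proves the first formula.

The second formula follows from Theorem 1(a), since
$$\kappa_p(0)=\frac{(-1)^p\big((\frac12)_p\big)^2}{2(p+1)!\,(2p)!},\qquad \frac{\kappa_p'(0)}{\kappa_p(0)}=-1+\frac{\mathfrak h_{2p}-\mathfrak h_p}2.\qquad∎$$

## 6. Flat five-manifolds and consistency checks

**Corollary 7.** *Let $\dim M=5$, let $M$ be flat near $N$, and let $\Delta$ be the scalar Laplacian. Then $16\pi^2P(0)=A_2'(0)-A_2(0)\log2$, where*

$$\begin{aligned}
A_2(0)&=\int_N\Big(\frac{|d\theta|^2}{512}-\frac{13\,\theta^4}{36864}-\frac{47\,\theta^2\ell_2}{15360}+\frac{79\,\ell_2^2}{15360}+\frac{203\,\theta\ell_3}{11520}-\frac{109\,\ell_4}{3840}\Big),\\
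A_2'(0)&=\int_N\Big(-\frac{17|d\theta|^2}{12288}-\frac{781\,\theta^4}{1474560}+\frac{1429\,\theta^2\ell_2}{122880}-\frac{1421\,\ell_2^2}{122880}-\frac{3137\,\theta\ell_3}{92160}+\frac{1399\,\ell_4}{30720}\Big).
\end{aligned}$$

*For a round four-sphere, $P(0)=\frac{47}{4608}+\frac{17}{2880}\log2$.*

*Proof.* The Gauss equation gives ${\rm Ric}=\theta L-L^2$ and $|{\rm Rm}|^2=2\ell_2^2-2\ell_4$. By the Codazzi equation, $\nabla_aL_{bc}$ is totally symmetric. Commuting derivatives and integrating by parts gives
$$\int_N\nabla_aL_{bc}\nabla_aL_{bc}=\int_N\big(|d\theta|^2+\ell_2^2-\theta\ell_3\big).$$
So, under the integral sign,

$$\begin{aligned}
Y_0&=\tfrac1{288}\theta^4-\tfrac1{30}\theta^2\ell_2+\tfrac1{15}\ell_2^2+\tfrac1{90}\theta\ell_3-\tfrac1{60}\ell_4,\\
Y_1&=\tfrac12|d\theta|^2-\tfrac14\theta^2\ell_2+\tfrac32\ell_2^2-2\ell_4,\\
Y_2&=3|d\theta|^2-\tfrac1{12}\theta^4+\tfrac12\theta^2\ell_2+2\ell_2^2-\tfrac83\theta\ell_3,\\
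Y_3&=15|d\theta|^2+6\ell_2^2-6\theta\ell_3.
\end{aligned}$$

Set $Q=0$ in $Y_4,\dots,Y_8$ and use the table in Theorem 2. For the unit sphere, $\theta=\ell_k=4$ and the volume is $8\pi^2/3$. The integrals are scale invariant. ∎

The following checks are not used in the proofs.

1. For $n=2$, substitute the Gauss equation $\tau_M-\tau=2\rho-\theta^2+\ell_2$. Then $2^{-s}/4\pi$ times the integrand of $A_1(s)$ is the function $J_2$ of [KL2, §3], for all $s$.
2. At $s=1$, the $A_p$ are the integrals over $N$ of the interior heat densities of $\Delta$. So $A_2(1)$ must vanish in the setting of Corollary 7. The coefficients of all six invariants do vanish at $s=1$.
3. For $n=4$, comparing the $\log\lambda$ terms in the gluing formula shows that $-A_2(0)/64\pi^2$ must be the Dirichlet heat coefficient $a_5$ contributed by one side of $N$. The expression in Corollary 7 agrees with the flat case of the formula in [BGKV].
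4. For the unit sphere in $\mathbb R^5$, the operator $R(0)$ has eigenvalue $2k+3$ on spherical harmonics of degree $k$. This gives $\zeta_R(0)=-17/2880$, which equals $A_2(0)/16\pi^2$.
5. Theorem 3 with $p=2$ gives $\kappa_2(0)=1/512$ and $\kappa_2'(0)=-17/12288$. These are the two coefficients of $|d\theta|^2$ in Corollary 7, obtained by a different computation.

## References

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, *Mayer–Vietoris type formula for determinants of elliptic differential operators*, J. Funct. Anal. 107 (1992), 34–65.

[BGKV] T. Branson, P. Gilkey, K. Kirsten, D. Vassilevich, *Heat kernel asymptotics with mixed boundary conditions*, arXiv:hep-th/9906144.

[Ca] G. Carron, *Déterminant relatif et la fonction Xi*, Amer. J. Math. 124 (2002), 307–352.

[GD] I. M. Gelfand, L. A. Dickey, *Asymptotic behaviour of the resolvent of Sturm–Liouville equations and the algebra of the Korteweg–de Vries equations*, Russian Math. Surveys 30:5 (1975), 77–113.

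[Gi] P. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah–Singer Index Theorem*, 2nd ed., CRC Press.

[KL1] K. Kirsten, Y. Lee, *The polynomial associated with the BFK-gluing formula of the zeta-determinant on a compact warped product manifold*, J. Geom. Anal. 28 (2018).

[KL2] K. Kirsten, Y. Lee, *The BFK-gluing formula and the curvature tensors on a 2-dimensional compact hypersurface*, arXiv:1912.11433.

[KL3] K. Kirsten, Y. Lee, *The BFK type gluing formula of zeta-determinants for the Robin boundary condition*, arXiv:2306.17572.

[KL4] K. Kirsten, Y. Lee, *The zeta-determinant of the Dirichlet-to-Neumann operator of the Steklov problem on forms*, arXiv:2404.14562.

[Le] Y. Lee, *Burghelea–Friedlander–Kappeler's gluing formula for the zeta-determinant and its applications to the adiabatic decompositions of the zeta-determinant and the analytic torsion*, Trans. Amer. Math. Soc. 355 (2003), 4093–4110.

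[PW] J. Park, K. Wojciechowski, *Adiabatic decomposition of the zeta-determinant and Dirichlet-to-Neumann operator*, J. Geom. Phys. 55 (2005), 241–266.

[Po] I. Polterovich, *Heat invariants of Riemannian manifolds*, arXiv:math/9905073; *Heat kernel asymptotics for Laplace type operators and matrix KdV hierarchy*, arXiv:math/0010057.

[Se] R. Seeley, *Complex powers of an elliptic operator*, Proc. Sympos. Pure Math. 10 (1967), 288–307.

[Sh] M. Shubin, *Pseudodifferential Operators and Spectral Theory*, Springer, 1987.

[We] G. Weingart, *A characterization of the heat kernel coefficients*, arXiv:math/0105144.
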